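\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmAs}{Theorem A*}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Numbered}[Theorem]{}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\bC}{\mathbf C}
\newcommand{\rees}{\mathbf R}
\newcommand{\sym}{\mathbf S}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ann}{ann}
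\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title{The equations of Rees algebras of\\ five-generated ideals are arbitrary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-linear equations of the Rees algebra of an ideal $I$ form the kernel of the canonical morphism $\alpha_I:\sym(I)\to\rees(I)$. Let $R$ be a Cohen--Macaulay ring. We prove that every finitely generated graded $R[T_1,\ldots,T_5]$-module that starts in degree at least two, and is killed by an ideal of $R$ of height five, is the kernel of $\alpha_I$ for an ideal $I\subset R$ with five generators. In particular, every finitely generated graded $\mathbb C[T_1,\ldots,T_5]$-module starting in degree at least two arises from five forms that cut out a smooth surface in $\mathbb P^4$.

We then determine, for regular rings and for each number of generators, the sets of degrees in which $\alpha_I$ can fail to be injective. Tchernev asked whether injectivity in one degree forces injectivity in all lower degrees. Over regular rings the answer is yes for ideals with at most four generators, and no for ideals with five.
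\end{abstract}

\section{Introduction}

The purpose of this paper is to find out which systems of equations can define the Rees algebra of an ideal with few generators in a regular ring. We first fix the notation needed to state the answer.

Let $I=(f_1,\ldots,f_n)$ be an ideal of a Noetherian ring $R$ and let $V=R[T_1,\ldots,T_n]$. The equations of the Rees algebra $\rees(I)=R[It]$ form the kernel $Q$ of the map $V\to\rees(I)$, $T_i\mapsto f_it$. The ideal $Q\langle1\rangle$ generated by the linear ones defines the symmetric algebra $\sym(I)$. Thus the kernel of $\alpha_I:\sym(I)\to\rees(I)$ is the graded $V$-module $Q/Q\langle1\rangle$, and $I$ is of linear type when this module is zero. We call $I$ a \emph{complete intersection in codimension $c$} if $I_\fp$ is the unit ideal, or is generated by a regular sequence, for every prime $\fp$ of height at most $c$.

\begin{ThmA}
Let $R$ be a Cohen--Macaulay ring and let $A\neq0$ be a graded module over $V=R[T_1,\ldots,T_5]$. The following conditions are equivalent:
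\begin{enumerate}
\item[$(i)$] $A\cong\ker\alpha_I$, as graded $V$-modules, for some ideal $I=(f_1,\ldots,f_5)$ of $R$ which is a complete intersection in codimension four;
\item[$(ii)$] $A$ is finitely generated, $A_p=0$ for $p\le1$, and $\hgt(\ann_RA)\geq5$.
\end{enumerate}
\end{ThmA}

\begin{ThmAs}
Let $k$ be an infinite field and $R=k[x_1,\ldots,x_5]$. Let $A\neq0$ be a finitely generated graded $k[T_1,\ldots,T_5]$-module with $A_p=0$ for $p\le1$, on which the $x_i$ act as zero. Then $A\cong\ker\alpha_I$, where $I$ is generated by five forms of the same degree that define a locally complete intersection surface in $\mathbb P^4$. If $k$ has characteristic zero, the surface can be taken smooth.
\end{ThmAs}

In other words, the non-linear equations of a five-generated ideal obey no constraint beyond the evident ones. Their number in each degree, their syzygies and their support can all be prescribed, in a ring that is fixed in advance.

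Most of the literature on $Q$ goes in the opposite direction. It imposes depth conditions, or a special presentation, and then computes or bounds the equations; see \cite{hsv,vas,bcs,kpu} and the thesis of Mui\~nos \cite{muinos}. Theorem~A shows that good local behaviour and a small number of generators cannot replace such hypotheses. It is an analogue for blowing-up algebras of the theorems of Bruns \cite{bruns} on resolutions of three-generated ideals and of Rao \cite{rao} on the cohomology of space curves.

Our starting point was the problem of prescribing equations, taken up in \cite[Section~4.2]{muinos}, together with the following question of Tchernev \cite{tchernev}. If the component $\alpha_{I,p}$ is injective, must $\alpha_{I,q}$ be injective for all $q\le p$? Tchernev proved this for ideals of projective dimension at most one, for perfect Gorenstein ideals of grade three, and for maximal ideals. Mui\~nos and Planas-Vilanova \cite{mp}, \cite[Theorem~B]{muinos} proved it when all generators but one generate an ideal of linear type. This covers three-generated ideals of normal domains. There are counterexamples due to K\"uhl \cite{kuhl} and to Mui\~nos and Planas-Vilanova, but they lie in non-reduced rings built for the purpose. To our knowledge the question was open for regular rings. Set
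\[
\Sigma(I)=\{p\geq2\mid \alpha_{I,p}\text{ is not injective}\}.
\]

\begin{ThmB}
Let $R$ be a regular ring and let $I$ be an ideal generated by $n$ elements. Then $\Sigma(I)$ is
\begin{enumerate}
\item[$(i)$] empty or equal to $\{2,3,\ldots\}$, if $n\le3$;
\item[$(ii)$] empty or of the form $\{p,p+1,\ldots\}$ with $p\geq 2$, if $n=4$;
\item[$(iii)$] a finite or cofinite subset of $\{2,3,\ldots\}$, if $n\geq5$.
\end{enumerate}
Conversely, each set listed in $(i)$, $(ii)$, $(iii)$ occurs for an ideal with three, four, five generators in every regular ring of dimension at least $2$, $4$, $5$, respectively.
\end{ThmB}

So five is the least number of generators for which Tchernev's question has a negative answer over a regular ring. Part $(i)$ is a standard consequence of the methods of \cite{hsv} and is included for completeness; see \cite{kumar} for a finer result on three monomials.

The proof of Theorem~A has three steps. Section~\ref{sec:transfer} attaches an ideal $I$ to a Koszul complex with some chosen $1$-cycles, and computes $\ker\alpha_I$ from the Koszul homology algebra. Section~\ref{sec:monomial} constructs a Koszul complex whose first homology has a large annihilator. This makes all the unwanted terms of that computation cancel. Section~\ref{sec:linear} shows that the remaining term can be any module.

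Several of the tools are classical. Reading $\ker\alpha_I$ from the cohomology of the $\mathcal Z$-complex of Herzog, Simis and Vasconcelos \cite{hsv} is a known technique \cite{bcs,kpu}. Lemma~\ref{basic} is a variant of the basic element theorem of Eisenbud and Evans \cite{ee}. Annihilators of Koszul homology are studied in \cite{chkv}. Section~\ref{sec:linear} uses the linearity of truncations \cite{eg} and the Bernstein--Gel'fand--Gel'fand correspondence \cite{efs}. It was suggested by the Koszul modules of finite length of Papadima and Suciu \cite{ps}.

\section{Preliminary definitions and results}

All rings are commutative and Noetherian, and $\mu$ denotes the minimal number of generators over a local ring. The module of effective relations of degree $p\geq 2$ is $E(I)_p=\ker\alpha_{I,p}/V_1\ker\alpha_{I,p-1}$. The ideal $I$ is \emph{projectively of linear type} if $\Sigma(I)$ is finite, that is, if $\alpha_I$ induces an isomorphism on $\operatorname{Proj}$. Ideals generated by regular sequences are of linear type.

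\begin{Numbered}\label{depth}
Let $R$ be Cohen--Macaulay and let $U\subset\operatorname{Spec}R$ be an open set containing all primes of height less than $n$, where $n\geq2$. Its complement is defined by an ideal of grade at least $n$. Hence $\Gamma(U,\cO)=R$ and $H^i(U,\cO)=0$ for $1\le i\le n-2$.
\end{Numbered}

\begin{Numbered}\label{bgg}
Let $N=\bigoplus_{i\geq0}N_i$ be a graded right module over the exterior $R$-algebra on $w_1,\ldots,w_n$. We write $\bC_n(N)$ for the complex of graded $V$-modules
\[
N_0\otimes_RV\longrightarrow N_1\otimes_RV(1)\longrightarrow N_2\otimes_RV(2)\longrightarrow\cdots,
\]
which starts in position $0$ and has differential $y\otimes g\mapsto\sum_iyw_i\otimes T_ig$.

Suppose that $N=M\otimes_R\wedge R^r$, where $M$ is a non-negatively graded $R$-module, $r\geq n$, and the $w_i$ act as the first $n$ basis vectors of $R^r$. Then $\bC_n(N)$ is a direct sum of Koszul cochain complexes of $T_1,\ldots,T_n$ on the modules $M_j\otimes_RV$, each starting in a non-negative position. Hence $H^i(\bC_n(N))=0$ for $i<n$.
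\end{Numbered}

\section{Equations of Rees algebras through Koszul homology}\label{sec:transfer}

In this section $R$ is Cohen--Macaulay and $n\in\{4,5\}$. We fix a sequence $\ul b=b_1,\ldots,b_m$, with $m>n$, generating an ideal $\fb$ of height $n$. Let $(\wedge R^m,\partial)$ be its Koszul complex, with cycles $Z_i$ and homology algebra $H=\bigoplus H_i$. We also fix $1$-cycles
\[
\ul a=a_1,\ldots,a_{m-n}\qquad\text{and}\qquad \ul w=w_1,\ldots,w_n .
\]
Since $\fb$ has grade at least two, $Z_{m-1}$ is free on $\theta=\partial(e_1\wedge\cdots\wedge e_m)$. We define $I=(f_1,\ldots,f_n)$ by
\begin{equation}\label{deff}
a_1\wedge\cdots\wedge a_{m-n}\wedge w_1\wedge\cdots\wedge\widehat{w_i}\wedge\cdots\wedge w_n=(-1)^if_i\,\theta .
\end{equation}

\begin{Definition}
Set $W=Z_1/(\ul a)$ and $W'=Z_1/(\ul a,\ul w)$. The cycles $\ul a,\ul w$ are \emph{in general position} if $\mu(W_\fp)=n-1$ and $\mu(W'_\fp)\le1$ whenever $\hgt\fp<n$, and $W'_\fp=0$ whenever $\hgt\fp\le1$.
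\end{Definition}

Assume general position, and let $U$ be the set of primes $\fp\not\supset\fb$ with $\mu(W_\fp)\le n-1$ and $\mu(W'_\fp)\le1$. This set is open and \ref{depth} applies to it. All sheaves and all cohomology below are taken on $U$.

The sheaf $\cG$ of $Z_1$ is locally free of rank $m-1$, and $\wedge^i\cG$ is the sheaf of $Z_i$. The cycles $\ul a$ are locally part of a basis of $\cG$. So the sheaf $\cW$ of $W$ is locally free of rank $n-1$, and $\theta$ trivializes its determinant.

\begin{Lemma}\label{cohomology}
There are maps $H_i/H_{i-1}\ul a\to H^1(\wedge^{i+1}\cW)$, compatible with right multiplication by $1$-cycles, which are bijective for $i\le n-4$ and injective for $i=n-3$. If $n=5$, then $H^2(\cW)=0$.
\end{Lemma}

\begin{proof}
The Koszul complex is exact on $U$, so there are exact sequences
\[
0\to\wedge^{i+1}\cG\to\wedge^{i+1}\cO^m\xrightarrow{\ \partial\ }\wedge^i\cG\to0 .
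\]
By \ref{depth} we have $\Gamma(\wedge^i\cG)=Z_i$, and the connecting maps give isomorphisms $H_i\cong H^1(\wedge^{i+1}\cG)$. They commute with right multiplication by $z\in Z_1$, because $\partial(y\wedge z)=\partial y\wedge z$. The sequence for $i=0$ also gives $H^2(\cG)=0$.

Set $\cG_j=\cG/(a_1,\ldots,a_j)$. Composing with the projections, we get maps
\[
H_i/H_{i-1}(a_1,\ldots,a_j)\longrightarrow H^1(\wedge^{i+1}\cG_j).
\]
We prove the assertions for these maps, and for $H^2(\cG_j)$, by induction on $j$. The case $j=0$ has just been done. For $j\geq1$ we use the exact sequences
\[
0\to\wedge^i\cG_j\xrightarrow{\ \wedge a_j\ }\wedge^{i+1}\cG_{j-1}\to\wedge^{i+1}\cG_j\to0
\]
for $i=0,\ldots,n-3$ in turn.

For $i=0$ the left term is $\cO$, so $H^1(\cG_{j-1})\cong H^1(\cG_j)$. If $n=5$, then $H^3(\cO)=0$ and we also get $H^2(\cG_j)=0$.

Let $1\le i\le n-3$. We already know that $H_{i-1}$ maps onto $H^1(\wedge^i\cG_j)$. Hence the kernel of $H^1(\wedge^{i+1}\cG_{j-1})\to H^1(\wedge^{i+1}\cG_j)$ is the image of $H_{i-1}a_j$, and injectivity passes from $j-1$ to $j$. Surjectivity is claimed only for $i=1$ and $n=5$. In that case it passes from $j-1$ to $j$ because $H^2(\cG_j)=0$.
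\end{proof}

\begin{Proposition}\label{transfer}
Let $\ul a,\ul w$ be in general position. Then $I_\fp$ is the unit ideal or a complete intersection of height two for every $\fp\in U$, and
\[
\ker\alpha_I\cong H^{n-4}\bigl(\bC_n(H/H\ul a)\bigr)(2-n),
\]
where $w_1,\ldots,w_n$ act on $H/H\ul a$ by right multiplication.
\end{Proposition}

\begin{proof}
By \eqref{deff}, the $f_i$ are the signed maximal minors of $\ul w:\cO^n\to\cW$. Let $\fp\in U$. Since $\mu(W'_\fp)\le1$, in suitable bases over $R_\fp$ this map is the direct sum of an identity matrix of size $n-2$ and a row $(c\ \ c')$. Then $I_\fp=(c,c')$ and $W'_\fp=R_\fp/I_\fp$. As $W'$ vanishes in codimension one, either $I_\fp=R_\fp$ or $c,c'$ is a regular sequence.

Put $\omega=\sum w_i\otimes T_i$. In the chosen bases its coordinates are
\[
T'_1,\ \ldots,\ T'_{n-2},\ cT'_{n-1}+c'T'_n .
\]
They form a regular sequence, and they generate $Q_\fp$. Therefore multiplication by $\omega$ gives a resolution
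\[
0\to\cO\otimes V(1-n)\to\cW\otimes V(2-n)\to\cdots\to\wedge^{n-2}\cW\otimes V(-1)\to\mathcal Q\to0
\]
of the sheaf $\mathcal Q\subset\wedge^{n-1}\cW\otimes V=\cO\otimes V$ associated with $Q$.

No non-zero element of $V/Q\subset R[t]$ vanishes on $U$, so $\Gamma(\mathcal Q)=Q$. In degree one the resolution identifies $\Gamma(\wedge^{n-2}\cW)$ with $Q_1$. Consequently
\[
\ker\alpha_I=Q/Q\langle1\rangle=\coker\bigl(\Gamma(\wedge^{n-2}\cW)\otimes V(-1)\to\Gamma(\mathcal Q)\bigr).
\]
Break the resolution into short exact sequences
\[
0\to\cD_{i-1}\to\wedge^i\cW\otimes V(i+1-n)\to\cD_i\to0,\qquad1\le i\le n-2,
\]
with $\cD_0=\cO\otimes V(1-n)$ and $\cD_{n-2}=\mathcal Q$. The last of them gives
\[
\ker\alpha_I\cong\ker\bigl(H^1(\cD_{n-3})\to H^1(\wedge^{n-2}\cW)\otimes V(-1)\bigr).
\]
The first gives $H^1(\cD_1)=H^1(\cW)\otimes V(2-n)$, by \ref{depth}. If $n=4$, it follows that $\ker\alpha_I$ is the kernel of
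\[
H^1(\cW)\otimes V(-2)\xrightarrow{\ \omega\ }H^1(\wedge^2\cW)\otimes V(-1).
\]
If $n=5$, then $H^2(\cD_1)=0$, because $H^2(\cW)=H^3(\cO)=0$. So $H^1(\cD_2)$ is the cokernel of the first map in
\[
H^1(\cW)\otimes V(-3)\xrightarrow{\ \omega\ }H^1(\wedge^2\cW)\otimes V(-2)\xrightarrow{\ \omega\ }H^1(\wedge^3\cW)\otimes V(-1),
\]
and $\ker\alpha_I$ is the homology at the middle term.

In both cases Lemma~\ref{cohomology} identifies every term but the last with the corresponding term of $\bC_n(H/H\ul a)(2-n)$. It also embeds the next term of that complex in the last one. This proves the formula.
\end{proof}

The right-hand side of the formula depends only on the homology classes of the cycles. We now show that general position can be reached within these classes.

\begin{Lemma}\label{basic}
Let $M$ be a finitely generated $R$-module and $y\in M$. There is $y'\in y+\fb M$ with the following property. If $\fp\not\supset\fb$ is a prime with $y'\in\fp M_\fp$, and $j=\mu(M_\fp)$, then there is a chain of primes $\fp_0\subsetneq\cdots\subsetneq\fp_j=\fp$ with $\mu(M_{\fp_i})=j$ for all $i$.
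\end{Lemma}

\begin{proof}
Only primes not containing $\fb$ are considered. Let $h(\fp)$ be the greatest length of a chain ending at $\fp$ along which $\mu(M_\bullet)$ is constant, and set $d(\fp)=\mu(M_\fp)-h(\fp)$. For a list $y_0,\ldots,y_t$ in $M$, let $\rho(\fp)$ be the dimension of its span in $M\otimes k(\fp)$. Call the list \emph{good} if $\rho(\fp)\geq\min\{t+1,d(\fp)\}$ for all $\fp$.

The list formed by $y$ and by generators of $\fb M$ is good. We show that a good list with $t\geq1$ can be shortened to a good list $y_i'=y_i+c_iy_t$, $0\le i<t$. Repeating this, we reach a good list with one element $y'\in y+\fb M$. If $y'\in\fp M_\fp$, then $d(\fp)\le0$, as required.

Any choice of the $c_i$ lowers $\rho$ by at most one. It therefore suffices to preserve $\rho$ at the \emph{critical} primes, those with $\rho(\fp)=d(\fp)\le t$. A critical prime $\fp$ is minimal in the locally closed set
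\[
\{\fp'\mid\mu(M_{\fp'})=\mu(M_\fp),\ \rho(\fp')\le\rho(\fp)\}.
\]
Indeed, a smaller prime $\fp'$ of this set would have $d(\fp')>d(\fp)$, and goodness would give $\rho(\fp')>\rho(\fp)$. There are finitely many such sets, hence finitely many critical primes.

Order the critical primes so that none contains an earlier one. Start with all $c_i=0$ and treat the primes one at a time. If the span has dropped at $\fp$, then its dimension is less than $t$, so some $y_i'$ depends on the others at $\fp$. Add $cy_t$ to this $y_i'$, where $c\notin\fp$ lies in all the earlier critical primes. This restores the span at $\fp$ and changes nothing at the earlier primes.
\end{proof}

\begin{Proposition}\label{position}
Any cycles $\ul a,\ul w$ can be put in general position by adding boundaries to them.
\end{Proposition}

\begin{proof}
Write $z_1,\ldots,z_m$ for $\ul a,\ul w$, and set $M^i=Z_1/(z_1,\ldots,z_i)$. For $i=0,1,\ldots$ in turn, modify $z_{i+1}$ by applying Lemma~\ref{basic} to $M^i$. The modifications lie in $\fb Z_1$, which consists of boundaries. We claim that, for $\fp\not\supset\fb$,
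\[
\hgt\fp\geq jc,\qquad\text{where } j=\mu(M^i_\fp)\text{ and }c=j+i-m+1\geq0 .
\]
For $i=0$ we have $c=0$. Pass from $i$ to $i+1$. If $z_{i+1}\notin\fp M^i_\fp$, then $j$ drops by one and $c$ is unchanged. Otherwise $j$ is unchanged and $c$ grows by one, and the chain of Lemma~\ref{basic} gives $\hgt\fp\geq\hgt\fp_0+j\geq j(c+1)$. This proves the claim.

For $i=m-n$ the claim says that $\mu(W_\fp)\geq n$ forces $\hgt\fp\geq n$. For $i=m$ it says that $\hgt\fp\geq j(j+1)$ with $j=\mu(W'_\fp)$. These imply the required conditions.
\end{proof}

\section{Annihilating the first Koszul homology}\label{sec:monomial}

\begin{Lemma}\label{holes}
Let $x_1,\ldots,x_n$ be an $R$-sequence with $n\geq4$, and set $\fq=(x_1,\ldots,x_n)$. Let $s\geq1$ and $\delta\geq2s+n-1$. There is a list $\ul v$ of all but $s$ of the monomials of degree $\delta$ in the $x_i$ such that, with $\fb=(\ul v)$:
\begin{enumerate}
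\item[$(i)$] $\fq^{\delta+1}\subset\fb$, and the omitted monomials are a basis of $\fq^\delta/\fb$ over $R/\fq$;
\item[$(ii)$] $\fq^\delta H_1(\ul v;R)=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first treat the $x_i$ as indeterminates over $\mathbb Z$. The omitted monomials, which we call \emph{holes}, are
\[
x_1^{2j}\,x_2^{\delta-n+2-2j}\,x_3\cdots x_n,\qquad1\le j\le s.
\]
Let $\Delta$ be the set of the other monomials of degree $\delta$. Call two distinct monomials of degree $\delta$ \emph{adjacent} if they have a common factor of degree $\delta-1$. Each hole is divisible by every variable, and every monomial adjacent to a hole is in $\Delta$. Below, $x,x',y,y',z$ denote variables.

If $u$ is a hole and $z\neq x$, then $xu=z(xu/z)\in\fb$. So $\fq^{\delta+1}\subset\fb$. Since $\fq^\delta/\fq^{\delta+1}$ is free over $R/\fq$ on the monomials of degree $\delta$, this gives $(i)$.

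\medskip
\noindent{\bf Claim.} The module $Z_1(\ul v;R)$ is generated by the cycles $ye_{xc}-xe_{yc}$, where $x\ne y$ and $xc,yc\in\Delta$.

\smallskip
The ring $\mathbb Z[\ul x]/\fb$ has a finite filtration with factors $\mathbb Z[\ul x]/(\ul x)$. As $\ul x$ is an $R$-sequence, $\Tor_1^{\mathbb Z[\ul x]}(\mathbb Z[\ul x]/\fb,R)=0$. So it suffices to prove the claim over $\mathbb Z[\ul x]$.

There the syzygies are generated by those of the pairs $v,v'\in\Delta$. It is thus enough to join $v$ to $v'$ by a path of adjacent elements of $\Delta$, all dividing $\lambda=\operatorname{lcm}(v,v')$. Such a path exists if holes are allowed. Suppose that it visits a hole $u$, between $ux/y$ and $ux'/y'$. Then $ux$ and $ux'$ divide $\lambda$. Choose $z\notin\{x,x'\}$ and replace these three terms by
\[
ux/y,\quad ux/z,\quad ux'/z,\quad ux'/y'.
\]
All four lie in $\Delta$ and divide $\lambda$, and consecutive ones are equal or adjacent. This removes the hole from the path and proves the claim.

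\medskip
As $\fb$ kills the Koszul homology, it remains to show that a hole $u$ kills the class of $ye_{xc}-xe_{yc}$. There is at most one variable $z$ for which $zc$ is a hole. Since $n\geq4$, we can choose $z\notin\{x,y\}$ with $zc\in\Delta$. Write $u=zu_0$; then $xu_0,yu_0\in\Delta$. Modulo boundaries we have $ve_{v'}\equiv v'e_v$ for $v,v'\in\Delta$. Hence
\[
uy\,e_{xc}=z(yu_0)\,e_{xc}\equiv z(xc)\,e_{yu_0}=x(zc)\,e_{yu_0}\equiv xyu_0\,e_{zc}.
\]
The last expression is symmetric in $x$ and $y$, so it is also congruent to $ux\,e_{yc}$. This proves $(ii)$.
\end{proof}

\section{Linear complexes with prescribed homology}\label{sec:linear}

Let $\bar R$ be a Noetherian ring and let $F$ be a free $\bar R$-module with basis $\epsilon_1,\ldots,\epsilon_r$. For a free $\bar R$-module $L$ of finite rank and a submodule $K\subset L\otimes F$, set
\[
N(L,K)=(L\otimes\wedge F)/(K\cdot\wedge F).
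\]
For $n\le r$ we form the complex $\bC_n(N(L,K))$ over $\bar R[T_1,\ldots,T_n]$, using $\epsilon_1,\ldots,\epsilon_n$. We write $S=\bar R[T_1,\ldots,T_r]$ and identify $F$ with the $\bar R$-dual of $S_1$.

\begin{Lemma}\label{ext}
Let $0\to G'\to G\to M\to0$ be an exact sequence of finitely generated graded $S$-modules. Suppose that $G$ and $G'$ are free, generated in degrees $\le0$ and $\le1$ respectively, and that each $M_j$ is free over $\bar R$. Let $L=M_0^*$, and let $K\subset L\otimes F$ be the image of the dual of $M_0\otimes S_1\to M_1$. Then
\[
H^i\bigl(\bC_r(N(L,K))\bigr)\cong\Ext^i_S(M,S)\qquad\text{for }i\le r-2 .
\]
\end{Lemma}

\begin{proof}
Let $M'=M_{\geq0}$. Computed with the Koszul complex, $\Tor_i^S(M',\bar R)_j$ is zero for $j<i$. For $j>i$ it equals $\Tor_i^S(M,\bar R)_j$, which is zero by hypothesis. So $Y_i=\Tor^S_i(M',\bar R)$ is concentrated in degree $i$, and
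\[
0\to Y_i\to\wedge^iS_1\otimes M_0\to\wedge^{i-1}S_1\otimes M_1\to\cdots\to M_i\to0
\]
is exact. This sequence splits. Hence $Y_i$ is projective over $\bar R$ and $Y_i^*=N(L,K)_i$.

The Koszul complex of the elements $T_j\otimes1-1\otimes T_j$ on $M'\otimes_{\bar R}S$ is an $S$-free resolution of $M'$. The modules $Y_i\otimes S(-i)$ form a subcomplex of it. The inclusion becomes a quasi-isomorphism after applying $-\otimes_S\bar R$, so it is a quasi-isomorphism by the graded Nakayama lemma. Thus the subcomplex is a projective resolution of $M'$. Up to signs, its $S$-dual is $\bC_r(N(L,K))$, whose cohomology is therefore $\Ext_S^i(M',S)$.

Finally, $M/M'$ is killed by a power of $(T_1,\ldots,T_r)$. So $\Ext^i_S(M/M',S)=0$ for $i<r$, and the lemma follows.
\end{proof}

\begin{Proposition}\label{prescribed}
\begin{enumerate}
\item[$(i)$] Let $A$ be a finitely generated graded $\bar R[T_1,\ldots,T_5]$-module with $A_p=0$ for $p\le1$. With $r=6$, there are $L$ and $K$ such that $H^1(\bC_5(N(L,K)))(-3)\cong A$.
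\item[$(ii)$] Let $p\geq2$. With $r=4$, there are $L$ and $K$ such that $H^0(\bC_4(N(L,K)))(-2)\cong\bar R[T_1,\ldots,T_4](-p)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $(ii)$, apply Lemma~\ref{ext} to $M=S(p-2)$.

For $(i)$, regard $A$ as an $S$-module killed by $T_6$. Write $A=G_0/P$, with $G_0$ free of finite rank and generated in degrees $\geq2$, and set $A'=G_0/P_{\geq3}$. Since $T_6G_0\subset P_{\geq3}$, the module $A'$ has a free presentation of the form
\[
\psi=(\psi',T_6):G_1\oplus G_0(-1)\longrightarrow G_0,
\]
with $G_1$ generated in degrees $\geq3$.

The second component of the $S$-dual map $\psi^*$ is multiplication by $T_6$. Therefore $\psi^*$ is injective, and its cokernel is isomorphic over $\bar R$ to $G_1^*\oplus(G_0^*/T_6G_0^*)(1)$. Hence $M=(\coker\psi^*)(-3)$ satisfies the hypotheses of Lemma~\ref{ext}. Moreover $\Ext^1_S(M,S)=A'(3)$ and $\Ext^2_S(M,S)=0$. We obtain $N'=N(L,K')$ with
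\[
H^1(\bC_6(N'))(-3)\cong A',\qquad H^2(\bC_6(N'))=0 .
\]

In degree two, this isomorphism identifies $A'_2=(G_0)_2$ with $\{y\in N'_1\mid yF=0\}$. Let $K\supset K'$ be the preimage in $L\otimes F$ of the submodule $P_2\subset A'_2$, and let $N=N(L,K)$. Then $N_1=N_1'/P_2$, and $N_i=N_i'$ for $i\neq1$. Therefore
\[
H^1(\bC_6(N))(-3)\cong A'/SP_2=A,\qquad H^2(\bC_6(N))=0 .
\]
Now $T_6$ is a non-zero-divisor on the terms of $\bC_6(N)$, and $\bC_5(N)=\bC_6(N)/T_6\bC_6(N)$. The long exact sequence gives $H^1(\bC_5(N))(-3)\cong A/T_6A=A$.
\end{proof}

\section{Theorem A}

The next proposition combines Sections~\ref{sec:transfer} and~\ref{sec:monomial}.

\begin{Proposition}\label{assembly}
Let $R$ be Cohen--Macaulay, let $n\in\{4,5\}$, and let $\fq$ be generated by an $R$-sequence of length $n$. Let $r\geq n$, and let $L\neq0$ and $K$ be as in Section~\ref{sec:linear} for the ring $\bar R=R/\fq$. Then there is an ideal $I=(f_1,\ldots,f_n)$, which is a complete intersection in codimension $n-1$, such that
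\[
\ker\alpha_I\cong H^{n-4}\bigl(\bC_n(N(L,K))\bigr)(2-n).
\]
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{holes} with $s=\operatorname{rank}L$, and identify $L$ with $\fq^\delta/\fb\subset R/\fb$. Let $\ul b$ be the sequence $\ul v$ followed by $r$ zeros, and let $m$ be its length. We take $\delta$ so large that $K$ can be generated by $m-n$ elements.

Let $\epsilon_1,\ldots,\epsilon_r\in R^m$ be the basis vectors that correspond to the zeros. They are cycles, and
\[
H=H(\ul v;R)\otimes_R\wedge R^r,\qquad K\subset L\otimes R^r\subset H_0(\ul v;R)\otimes R^r\subset H_1 .
\]
Choose cycles $a_1,\ldots,a_{m-n}$ whose classes generate $K$, and cycles $w_1,\ldots,w_n$ homologous to $\epsilon_1,\ldots,\epsilon_n$. By Proposition~\ref{position} we can take them in general position. By Proposition~\ref{transfer}, it only remains to compare $H/H\ul a$ with $N=N(L,K)$.

Lemma~\ref{holes}$(ii)$ gives $H_1(\ul v;R)\cdot K=0$. Hence, in degrees at most two, the ideal $H\ul a$ coincides with $K\cdot\wedge R^r\subset L\otimes\wedge R^r$. In these degrees we therefore have an exact sequence
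\[
0\to N\to H/H\ul a\to\bigl(H(\ul v;R)/L\bigr)\otimes_R\wedge R^r\to0,
\]
compatible with multiplication by the $\epsilon_i$. By \ref{bgg}, the complex attached to the right-hand term has no cohomology in positions $0$ and $1$. So $H^i(\bC_n(N))\cong H^i(\bC_n(H/H\ul a))$ for $i=0,1$, which includes $i=n-4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Assume $(i)$. The module $Q/Q\langle1\rangle$ is finitely generated and is zero in degrees $\le1$. It vanishes at every prime of height at most four, because $I$ is of linear type there. This gives $(ii)$.

Assume $(ii)$. Then $\ann_RA$ contains an $R$-sequence of length five. Let $\fq$ be the ideal it generates, so that $A$ is a module over $(R/\fq)[T_1,\ldots,T_5]$. Take $L$ and $K$ from Proposition~\ref{prescribed}$(i)$, and apply Proposition~\ref{assembly} with $n=5$.
\end{proof}

\begin{proof}[\bf Proof of Theorem A*]
We follow the same construction with $\fq=(x_1,\ldots,x_5)$, but we reach general position in a different way. Take $w_i=\epsilon_i$. The space $K$ is generated by the classes of cycles $a_1^0,\ldots,a^0_{m-5}$ whose entries are $k$-linear combinations of holes. Let $B$ be the $k$-span of the boundaries $b_ie_j-b_je_i$. For $c=(c_j)\in B^{m-5}$ set $a_j=a_j^0+c_j$. All entries of the $a_j$ are forms of degree $\delta$, so by \eqref{deff} the $f_i$ are forms of degree $(m-6)\delta$.

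For the dimension count we may assume that $k$ is algebraically closed, since a dense open subset of an affine space has a point over every infinite field. At a point $\xi\in k^5\setminus\{0\}$ the Koszul complex is exact. So $B$ maps onto the fibre $\cG_\xi=\ker(\ul b(\xi):k^m\to k)$, which has dimension $m-1$. Thus $c\mapsto\ul a(\xi)$ is a surjective affine map onto $\operatorname{Hom}(k^{m-5},\cG_\xi)$. In this space:
\begin{itemize}
\item the non-injective maps have codimension $5$;
\item the maps whose composite with $\cG_\xi\to\cG_\xi/(\ul w)\cong k^{m-6}$ has a cokernel of dimension exactly $j$ form a smooth stratum of codimension $j(j+1)$.
\end{itemize}
These conditions depend only on the point of $\mathbb P^4$ defined by $\xi$. Hence, for general $c$, the map $\ul a(\xi)$ is injective for all $\xi$, we have $j\le1$ everywhere, and $j=1$ only in codimension at least two. This is general position, and so $\ker\alpha_I\cong A$.

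By Proposition~\ref{transfer}, the scheme $X\subset\mathbb P^4$ defined by $I$ is locally a complete intersection of codimension two. It is not empty, since otherwise the $f_i$ would be a regular sequence and $A$ would be zero.

On $\mathbb P^4$ the ideal $I$ is the zeroth Fitting ideal of $W'$, that is, the ideal of maximal minors of the composite above. These minors define the stratum $j=1$ as a smooth scheme. So $X$ is the fibre over $c$ of the smooth scheme $\{(c,\xi)\mid j=1\}\subset B^{m-5}\times\mathbb P^4$. In characteristic zero it is smooth for general $c$, by generic smoothness.
\end{proof}

\section{Theorem B}

Recall that $\ker\alpha_I$ is the $R$-torsion of $\sym(I)$ when $R$ is a domain and $I\neq0$. The next lemma belongs to the case of projective dimension one, treated by Tchernev \cite{tchernev}. We include a short proof.

\begin{Lemma}\label{dimtwo}
Let $(R,\fm)$ be a two-dimensional regular local ring and let $I$ be an ideal with $\mu(I)=n\geq3$. Then $\Sigma(I)=\{2,3,\ldots\}$.
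\end{Lemma}

\begin{proof}
Use a minimal generating set of $I$. Then $Q_1$ is free, with a basis $\ell_1,\ldots,\ell_{n-1}\in\fm V_1$. Let $S^j=V/(\ell_1,\ldots,\ell_j)$ and let $A^j$ be its $R$-torsion. Fix $p\geq2$.

The form $\ell_1$ is irreducible, since it is a minimal generator of $Q_1$, and it does not divide $\ell_2$. So
\[
0\to V_{p-2}\to V_{p-1}\oplus V_{p-1}\to V_p\to S^2_p\to0
\]
is a minimal free resolution. Hence $S_p^2$ has depth zero and $A^2_p\neq0$.

The ring $S^j/A^j$ is a domain in which $\ell_{j+1}\neq0$. Therefore $A^j/\ell_{j+1}A^j$ embeds in $A^{j+1}$. Since $\ell_{j+1}A^j_{p-1}\subset\fm A^j_p$, Nakayama's lemma shows that $A^j_p\neq0$ implies $A_p^{j+1}\neq0$. Thus $\ker\alpha_{I,p}=A^{n-1}_p\neq0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem B]
Part $(iii)$ holds because $\ker\alpha_I$ is finitely generated: beyond the degrees of its generators, one zero component forces all later ones to be zero.

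Let $n\in\{3,4\}$ and suppose that $\alpha_{I,p}$ is injective for some $p\geq2$. We must show that $I$ is of linear type if $n=3$, and that $\alpha_{I,q}$ is injective for $q\le p$ if $n=4$. We may assume that $R$ is local and $I\neq0$. Let $Z_i$ now denote the Koszul cycles of $f_1,\ldots,f_n$. The $\mathcal Z$-complex \cite{hsv}
\[
0\to Z_{n-1}\otimes V(1-n)\to\cdots\to Z_1\otimes V(-1)\to V
\]
has the Koszul differential of $T_1,\ldots,T_n$, and its zeroth homology is $\sym(I)$. Each $Z_i$ is reflexive, and $Z_{n-1}$ has rank one, so it is free.

Let $\hgt\fp\le2$. By Lemma~\ref{dimtwo}, $\mu(I_\fp)\le2$. After removing a common factor and changing basis, the generators of $I_\fp$ are $c,c',0,\ldots,0$, where $c$ is a unit or $c,c'$ is a regular sequence. The localized complex is then the Koszul complex of the regular sequence $c'T_1-cT_2,T_3,\ldots,T_n$. So it is acyclic, and $I_\fp$ is of linear type.

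At primes of height at least three, $Z_i$ has depth at least $i$ for all $i\le n-1$. We apply the acyclicity lemma of Peskine and Szpiro \cite{psz} to each graded component, localized at a minimal prime of its higher homology. It shows that the whole complex is acyclic.

Let $n=3$. At a prime of height at least three, $Z_2$ and $R$ have depth at least three and $Z_1$ has depth at least two. So every $\sym_q(I)$ has positive depth there. Hence $\sym(I)$ is torsion-free, and $(i)$ follows.

Let $n=4$. The sequence $T_1,\ldots,T_4$ is regular on each term of a resolution of $\sym(I)$ of length three. So $(T_1,\ldots,T_4)$ has positive grade on $\sym(I)$. Since $V_1\ker\alpha_{I,p-1}\subset\ker\alpha_{I,p}=0$, we get $\ker\alpha_{I,p-1}=0$. Descending induction gives $(ii)$.

We turn to the converse. The empty set is given by a principal ideal. If $x_1,x_2$ is an $R$-sequence, then $(x_1,x_2)^2$ realizes $\{2,3,\ldots\}$, by Lemma~\ref{dimtwo} at a minimal prime.

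If $\dim R\geq4$, Propositions~\ref{prescribed}$(ii)$ and~\ref{assembly} give a four-generated ideal with $\ker\alpha_I\cong(V/\fq V)(-p)$. This realizes $\{p,p+1,\ldots\}$.

If $\dim R\geq5$, let $\fq$ be generated by an $R$-sequence of length five. For a non-empty finite set $\Sigma$, apply Theorem~A to $A=\bigoplus_{p\in\Sigma}(R/\fq)(-p)$, with the $T_i$ acting as zero. For $\Sigma\cup\{q,q+1,\ldots\}$, add the summand $(V/\fq V)(-q)$.
\end{proof}

\section{Examples and applications}

For ideals that are projectively of linear type in a regular ring, the height condition of Theorem~A is automatic.

\begin{Corollary}
Let $R$ be a regular ring.
\begin{enumerate}
\item[$(i)$] If $I$ is projectively of linear type, then $I_\fp$ is of linear type whenever $\hgt\fp\le4$.
\item[$(ii)$] Linear type and projective linear type agree for all ideals of $R$ if and only if $\dim R\le4$.
\item[$(iii)$] Let $A\neq0$ be a finitely generated graded $R[T_1,\ldots,T_5]$-module with only finitely many non-zero components. Then $A\cong\ker\alpha_I$ for some $I=(f_1,\ldots,f_5)$ if and only if $A_p=0$ for $p\le1$ and $\hgt(\ann_RA)\geq5$.
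\end{enumerate}
\end{Corollary}

\begin{proof}
For $(i)$, we may assume that $I_\fp$ is a proper non-zero ideal. For large $q$ we have $\mu(I_\fp^q)=\mu(\sym_q(I_\fp))$. So $\mu(I_\fp)$ equals the analytic spread of $I_\fp$, which is at most $\hgt\fp\le4$. By Theorem~B, the finite set $\Sigma(I_\fp)$ is empty. Parts $(ii)$ and $(iii)$ follow from $(i)$ and Theorem~A.
\end{proof}

\begin{Corollary}
Let $R$ be a Cohen--Macaulay local ring of dimension at least five, and let $M_2,\ldots,M_q$ be $R$-modules of finite length. There is a five-generated ideal $I$ with $E(I)_p\cong M_p$ for $2\le p\le q$ and $E(I)_p=0$ for $p>q$. In particular, the numbers of minimal equations of $\rees(I)$ in degrees $2,3,\ldots$ can be any finitely supported sequence.
\end{Corollary}

\begin{proof}
Apply Theorem~A to $\bigoplus_pM_p(-p)$, with the $T_i$ acting as zero.
\end{proof}

\begin{Example}
No fixed number of symmetric powers detects linear type in $k[x_1,\ldots,x_4]$, even among four-generated ideals that are complete intersections away from the origin. Indeed, let $p\geq2$ and take $\fq=(x_1,\ldots,x_4)$ in the proof of Theorem~B. The resulting ideal has $\alpha_{I,q}$ injective for all $q<p$, and its only minimal non-linear equation has degree $p$.
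\end{Example}

\begin{Example}
Let $Y\subset\mathbb P^4_{\mathbb C}$ be any non-empty closed subscheme, and let $A$ be its homogeneous coordinate ring, shifted by $-2$. Theorem~A* gives a rational self-map of $\mathbb P^4$ with smooth base locus, whose base ideal $I$ satisfies
\[
0\to\cO_Y(-2)\to\cO_{\operatorname{Proj}\sym(I)}\to\cO_{\operatorname{Proj}\rees(I)}\to0 .
\]
Here $Y$ lies in the fibre $\mathbb P^4$ of $\mathbb A^5\times\mathbb P^4$ over the origin.
\end{Example}

\begin{Example}
For $A=k(-2)$ the data are easy to write down, and $r=5$ suffices. Let $L=F=k^5$, and let $K\subset L\otimes F$ be the space of matrices of trace zero. Then $N_1=k$ and $N_2=0$, so $\bC_5(N)(-3)$ is the presentation of $k(-2)$ by the row $(T_1,\ldots,T_5)$.

We may take $s=5$ and $\delta=14$, which gives $m=3060$. The proof of Theorem~A* then produces five forms of degree $42756$ in five variables. They generate an ideal $I$ for which $\sym_2(I)$ has torsion, while every other symmetric power is torsion-free. We have not tried to lower this degree.
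\end{Example}

\section{Future work}

The ideals of Theorem~A* are not saturated. Indeed, the saturation of $I$ modulo $I$ is $H^1(\wedge^3\cW)$, which contains $H_2/H_1\ul a\neq0$. Our method therefore says nothing about prime or unmixed ideals, and we do not know the answer to Tchernev's question for them. We also do not know the answer for ideals with five or more generators in regular local rings of dimension three or four. Finally, it is natural to ask whether Theorem~A holds with $5$ replaced throughout by any $n\geq6$, and codimension four by codimension $n-1$.

\begin{thebibliography}{99}\small

\bibitem{bruns} W. Bruns, ``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals, \emph{J. Algebra} 39 (1976), 429--439.

\bibitem{bcs} L. Bus\'e, M. Chardin, A. Simis, Elimination and nonlinear equations of Rees algebras, \emph{J. Algebra} 324 (2010), 1314--1333.

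\bibitem{chkv} A. Corso, C. Huneke, D. Katz, W. V. Vasconcelos, Integral closure of ideals and annihilators of homology, in \emph{Commutative Algebra}, Lect. Notes Pure Appl. Math. 244, 2006, 33--48.

\bibitem{ee} D. Eisenbud, E. G. Evans, Generating modules efficiently: theorems from algebraic $K$-theory, \emph{J. Algebra} 27 (1973), 278--305.

\bibitem{efs} D. Eisenbud, G. Fl\o ystad, F.-O. Schreyer, Sheaf cohomology and free resolutions over exterior algebras, \emph{Trans. Amer. Math. Soc.} 355 (2003), 4397--4426.

\bibitem{eg} D. Eisenbud, S. Goto, Linear free resolutions and minimal multiplicity, \emph{J. Algebra} 88 (1984), 89--133.

\bibitem{hsv} J. Herzog, A. Simis, W. V. Vasconcelos, Koszul homology and blowing-up rings, in \emph{Commutative Algebra (Trento, 1981)}, Dekker, 1983, 79--169.

\bibitem{kuhl} M. K\"uhl, On the symmetric algebra of an ideal, \emph{Manuscripta Math.} 37 (1982), 49--60.

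\bibitem{kumar} N. Kumar, Linear type and Rees equations of monomial ideals, arXiv:2611.38752.

\bibitem{kpu} A. Kustin, C. Polini, B. Ulrich, Degree bounds for local cohomology, \emph{Proc. Lond. Math. Soc.} 121 (2020), 1251--1267.

\bibitem{muinos} F. Mui\~nos, \emph{The equations of Rees algebras of ideals of almost-linear type}, PhD thesis, Universitat Polit\`ecnica de Catalunya, 2011, arXiv:1203.4450.

\bibitem{mp} F. Mui\~nos, F. Planas-Vilanova, On the injectivity of blowing-up ring morphisms, \emph{J. Algebra} 320 (2008), 3365--3380.

\bibitem{ps} S. Papadima, A. Suciu, Vanishing resonance and representations of Lie algebras, \emph{J. Reine Angew. Math.} 706 (2015), 83--101.

\bibitem{psz} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale, \emph{Publ. Math. IH\'ES} 42 (1973), 47--119.

\bibitem{rao} A. P. Rao, Liaison among curves in $\mathbb P^3$, \emph{Invent. Math.} 50 (1979), 205--217.

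\bibitem{tchernev} A. Tchernev, Torsion freeness of symmetric powers of ideals, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3357--3367.

\bibitem{vas} W. V. Vasconcelos, \emph{Arithmetic of Blowup Algebras}, London Math. Soc. Lecture Note Ser. 195, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
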